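# Ground state and expansion of a trapped Fermi gas of tilted dipoles beyond Hartree–Fock theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dipole–dipole interaction deforms the Fermi surface (FS) of a trapped gas by an amount that depends on the orientation of the dipoles relative to the trap. This softening has been studied within Hartree–Fock theory and with an ellipsoidal ansatz. Here we remove both approximations for a large, weakly interacting gas in any harmonic trap and for any orientation of the dipoles. We obtain the deformation, defined by the second moments of the momentum distribution, in closed form through second order in the interaction. Its whole dependence on the geometry is obtained through third order. The softening is quadratic in the interaction, as previously conjectured, and the ellipsoidal ansatz misses its coefficient by 5%. In a needle-shaped trap, correlations enlarge the next coefficient fourfold. We also solve the non-ballistic expansion for tilted dipoles to first order. However weak the interaction, the expanded cloud shows between $-1/6$ and $13/3$ times the true deformation, depending on the geometry. An average over six orientations removes this distortion in every trap. The results agree with the published erbium data for aligned dipoles without free parameters.

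## 1. Introduction

In a polarised Fermi gas, the exchange part of the dipole–dipole interaction (DDI) stretches the Fermi surface along the dipoles [1]. The effect has been observed with erbium atoms [2] and with microwave-shielded molecules [3].

Veljić et al [4] treated arbitrarily oriented dipoles in elongated traps by minimising the Hartree–Fock energy over ellipsoidal Wigner functions. They found that the FS follows the dipoles and that its deformation $\Delta$ varies with their orientation. From numerical results they conjectured that this softening is quadratic in the DDI strength. The ansatz was later extended to rotated clouds and general traps [5]. The Hartree–Fock equations have also been solved numerically [3, 6], and analytic approximations exist for aligned dipoles [7].

A quadratic effect lies at the order where both the ellipsoidal ansatz and Hartree–Fock theory cease to be exact. Second-order correlations have been computed by Monte Carlo integration for the homogeneous gas [8, 9]. Liu and Yin [8] also used them in a density functional to study collapse in a trap. To our knowledge, their effect on the momentum anisotropy of a trapped gas has not been determined.

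A second problem concerns the measurement. In atomic gases the DDI keeps acting during the time of flight (TOF). For dipoles along a trap axis, this has been treated with scaling equations [5, 10, 11] and perturbatively [12]. First-order corrections are also known for a thermal Bose gas [13]. The case of tilted fermions was left open in [4], where the tilted data were analysed as if the expansion were ballistic.

We address both problems. The main results are equation (18) for the deformation in the trap and equation (24) for the expanded cloud. They are systematic expansions in the DDI strength, so they do not replace the variational theory close to collapse.

Section 2 reduces the many-body problem to a density functional and a local momentum tensor. Section 3 gives the ground state, and section 4 treats the expansion and the experiment. We conclude in section 5. The longer calculations are in the appendices.

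## 2. Theoretical model

We set $\hbar=M=1$ and consider $N$ identical fermions in a harmonic trap with frequency matrix $\Omega=\mathrm{diag}(\omega_x,\omega_y,\omega_z)$. For dipoles along the unit vector $\mathbf e$, the Fourier transform of the DDI is

$$
\tilde V(\mathbf q)=C_{\rm dd}\,v(\hat{\mathbf q}),\qquad v(\hat{\mathbf q})=\hat{\mathbf q}\cdot\mathbb D\hat{\mathbf q},\qquad \mathbb D=\mathbf e\mathbf e^T-\tfrac13\mathbb I . \tag{1}
$$

The ideal gas has Fermi energy $E_F=K_F^2/2=\bar\omega(6N)^{1/3}$, where $\bar\omega=(\omega_x\omega_y\omega_z)^{1/3}$, and central density $n_c=K_F^3/6\pi^2$. Our small parameter is

$$
u=\frac{C_{\rm dd}n_c}{E_F}=\frac{4\cdot48^{1/6}}{3\pi}\,\varepsilon_{\rm dd}\approx0.809\,\varepsilon_{\rm dd}, \tag{2}
$$

where $\varepsilon_{\rm dd}=C_{\rm dd}\bar\omega^{1/2}N^{1/6}/4\pi$ is the parameter of [4].

We work in the following setting.

* As in [4], we take the semiclassical limit of large $N$ at fixed $u$ and trap shape. Exchange and correlation are then local, while the Hartree term is nonlocal.
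* We expand about the ideal gas at zero temperature, following the metastable normal state. Pairing is exponentially small in $1/u$ [14] and does not enter the expansion.
* The short-range interaction is symmetric about $\mathbf e$ and off resonance, with length scales at most of the order of $C_{\rm dd}/4\pi$. It then first contributes at order $u^3$.

Terms of order $u^3$ and higher may contain logarithms of $u$, which we do not display.

Let $\mathbb P_{ij}$ be the expectation value of $\sum_a p_{a,i}p_{a,j}$, where $a$ labels the particles. We define

$$
\Delta=\sqrt{\mathbb P_\parallel/\mathbb P_\perp}-1,\qquad \mathbb P_\parallel=\mathbf e\cdot\mathbb P\mathbf e,\qquad \mathbb P_\perp=\tfrac12(\mathrm{tr}\,\mathbb P-\mathbb P_\parallel). \tag{3}
$$

For an ellipsoidal distribution this is the deformation of [4]. In general, it is the quantity that enters the root-mean-square aspect ratios used there. It includes the particles that correlations scatter across the FS.

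### 2.1. Local momentum distribution

Consider a homogeneous gas of density $n=n_c\rho$, with the Hartree term omitted. Its first-order energy is $-\frac12C_{\rm dd}n^2[v]$, where $[\,\cdot\,]$ is the uniform average over directions. This vanishes for (1). Through second order the energy density is

$$
e_0+e_2=n_cE_F\left(\tfrac35\rho^{5/3}-\tfrac37\beta u^2\rho^{7/3}\right). \tag{4}
$$

In appendix A we find

$$
\beta=\frac7{180}+\frac{4\pi^2+17+16\ln2}{400}\approx0.2078 . \tag{5}
$$

The first term is the Hartree–Fock value, and the second is due to correlations. The sum agrees with the Monte Carlo result $0.21$ of [9]. It does not support the earlier estimate of [8], which corresponds to $0.11$.

We also need the density $\Pi_{ij}$ of $p_ip_j$. Following the idea of Lam and Platzman [15], we obtain it by varying the dispersion. Replace $k^2/2$ by $\mathbf k\cdot(\mathbb I+h)\mathbf k/2$, with $h$ small, symmetric and traceless. By the Hellmann–Feynman theorem, the energy density changes by $\frac12\mathrm{tr}(h\Pi)$.

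The substitution $\mathbf k=(\mathbb I-h/2)\mathbf k'$ restores the isotropic dispersion. To first order in $h$ it leaves the density unchanged and changes the interaction by

$$
\delta v=(\hat{\mathbf q}\cdot\mathbb D\hat{\mathbf q})(\hat{\mathbf q}\cdot h\hat{\mathbf q})-\hat{\mathbf q}\cdot h\mathbb D\hat{\mathbf q}.
$$

The standard averages of products of four and six unit vectors give

$$
[\delta v]=-\tfrac15\mathrm{tr}(h\mathbb D),\qquad [v\,\delta v]=\left(\tfrac8{105}-\tfrac2{15}\right)\mathrm{tr}(h\mathbb D^2),\qquad [v^2]=\tfrac2{15}\mathrm{tr}\,\mathbb D^2 . \tag{6}
$$

The first-order energy therefore changes by $\frac1{10}C_{\rm dd}n^2\,\mathrm{tr}(h\mathbb D)$.

The second-order energy is a rotationally invariant quadratic form in $v$. Such a form does not couple different angular momenta, and on the $\ell=2$ harmonics it is a multiple of $[v^2]$. Since $v$ is purely $\ell=2$,

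$$
\delta e_2=2e_2\frac{[v\,\delta v]}{[v^2]}=-\frac67e_2\frac{\mathrm{tr}(h\mathbb D^2)}{\mathrm{tr}\,\mathbb D^2}.
$$

Denoting traceless parts by a subscript $0$, we obtain

$$
\Pi_0=\frac15C_{\rm dd}n^2\,\mathbb D-\frac{12}7e_2\frac{(\mathbb D^2)_0}{\mathrm{tr}\,\mathbb D^2}+O(u^3). \tag{7}
$$

The second-order anisotropy, including correlations, is thus fixed by the second-order energy alone.

The trace follows from varying $C_{\rm dd}$. The interaction energy density is $2e_2$, so $\frac12\mathrm{tr}\,\Pi=e_0-e_2$. For (1) we have $(\mathbb D^2)_0=\mathbb D/3$ and $\mathrm{tr}\,\mathbb D^2=2/3$, which gives

$$
\frac{\Pi}{n_cE_F}=\left(\tfrac25\rho^{5/3}+\tfrac27\beta u^2\rho^{7/3}\right)\mathbb I+\left(\tfrac15u\rho^2+\tfrac{18}{49}\beta u^2\rho^{7/3}\right)\mathbb D+O(u^3). \tag{8}
$$

As a check, $\beta=7/180$ makes the ratio of the two anisotropic terms $u\rho^{1/3}/14$. The same ratio follows from the Hartree–Fock self-energy in equation (21) of [9].

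### 2.2. Total energy

Let $x_i=\omega_ir_i/K_F$ and $\langle F\rangle=(8/\pi^2)\int F\,d^3x$, so that $\langle\rho\rangle=1$. The total energy has the form proposed in [8],

$$
\frac{E}{NE_F}=\left\langle\tfrac35\rho^{5/3}+x^2\rho+\tfrac u2\rho K\rho-\tfrac37\beta u^2\rho^{7/3}\right\rangle+O(u^3). \tag{9}
$$

The Hartree operator $K$ multiplies the Fourier component with wave vector $\boldsymbol\xi$ by $v(\hat{\mathbf q})$, where $\mathbf q=\Omega\boldsymbol\xi$. The geometry enters only through $K$.

Let $[\,\cdot\,]_\Omega$ be the average over $\hat{\mathbf q}$ when $\boldsymbol\xi$ is isotropically distributed. We define

$$
\mathcal N_i=[\hat q_i^2]_\Omega,\qquad v_0=[v]_\Omega=-\tfrac13f,\qquad f=1-3\sum_ie_i^2\mathcal N_i . \tag{10}
$$

The $\mathcal N_i$ are the depolarisation factors of the ideal cloud (appendix C). The function $f$ is the generalised anisotropy function $f_{\rm A}$ of [4], evaluated for that cloud.

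For two radial functions $F$ and $F'$, Parseval's theorem gives $\langle F'KF\rangle=v_0\langle F'F\rangle$. With $w=1-x^2$, and powers of $w$ set to zero for $x>1$, it follows that

$$
Kw^p=v_0w^p+\phi_p , \tag{11}
$$

where $\phi_p$ has zero average on every sphere about the origin. We write $\phi=\phi_{3/2}$.

## 3. Ground-state properties

### 3.1. Minimisation of the energy

Put $\rho=y^{3/2}$ where $y>0$, and $\rho=0$ elsewhere. Varying (9) without restricting the profile gives

$$
y=\mu-x^2-uK\rho+\beta u^2\rho^{4/3}, \tag{12}
$$

with $\mu$ in units of $E_F$. We use the constants

$$
\sigma=\langle w^3\rangle=\frac{512}{315\pi}\approx0.51738,\qquad \gamma=\frac7{16}-\frac98\sigma^2 .
$$

At first order, (11) and number conservation give

$$
y=w+uy_1,\qquad y_1=v_0\left(\tfrac34\sigma-w^{3/2}\right)-\phi . \tag{13}
$$

This is not quadratic in $\mathbf x$, so the true profile already leaves the ellipsoidal family at first order.

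The next order is worked out in appendix B. Besides $v_0$, it involves two integrals over ideal-gas quantities,

$$
Q_1=\langle w^{1/2}\phi^2\rangle,\qquad Q_2=3\langle w\phi^2\rangle+\tfrac92\langle w^{1/2}\phi\phi_2\rangle-\tfrac{77}8\sigma Q_1 . \tag{14}
$$

With $G=\gamma v_0^2+Q_1+\beta/4$, the moments that we need are

$$
\begin{aligned}
T&=\langle\rho^{5/3}\rangle=\tfrac58\left\{1-\sigma v_0u+(4G-\tfrac12\beta)u^2\right\}+o(u^2),\\
S&=\langle\rho^2\rangle=\sigma-3\gamma v_0u+S_2u^2+o(u^2),\\
U&=\langle\rho^{7/3}\rangle=\tfrac7{16}-\tfrac{637}{704}\sigma v_0u+o(u),\\
S_2&=\left(\tfrac{1377}{128}\sigma^3-\tfrac{2715}{1408}\sigma\right)v_0^2+Q_2+4\sigma Q_1+\tfrac{273}{352}\sigma\beta .
\end{aligned} \tag{15}
$$

The chemical potential is $\mu=1+\frac34\sigma v_0u-\frac54Gu^2$. Since $E_Fu^m\propto N^{1/3+m/6}$, integration over $N$ gives

$$
\frac{E}{NE_F}=\frac34-\frac{\sigma f}6u-\frac34Gu^2+o(u^2). \tag{16}
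$$

### 3.2. Fermi surface deformation and softening

At each point the local state is axially symmetric about $\mathbf e$. Hence $\mathbb P=\bar{\mathbb P}(\mathbb I+s\mathbb D)$ to all orders in $u$, whatever the trap shape. Integrating (8) over the cloud gives

$$
\bar{\mathbb P}=\frac{NE_F}4\left(1-\sigma v_0u+4Gu^2+\dots\right),\qquad
s\bar{\mathbb P}=\frac{NE_Fu}5\left(S+\tfrac{90}{49}\beta uU+\kappa u^2+\dots\right). \tag{17}
$$

The constant $\kappa$ comes from the unknown third-order term in (8). That term depends only on the local density. At this order it is evaluated on the profile $w^{3/2}$, which is the same for all traps and orientations, so $\kappa$ is independent of the geometry. The third-order term in (4) affects $s$ only at order $u^4$.

Dividing the two expressions in (17), we find

$$
s=\tfrac45\sigma u+\left\{\tfrac7{60}(3-10\sigma^2)f+\tfrac9{14}\beta\right\}u^2+s_3u^3+\dots,
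$$

$$
s_3=\text{const}+\tfrac45\left\{\left(\tfrac{2513}{128}\sigma^3-\tfrac{7027}{1408}\sigma\right)v_0^2-\tfrac{2115}{2464}\sigma\beta v_0+Q_2\right\}.
$$

Equation (3) gives $\Delta=s/2+s^2/24+O(s^3)$. Our first main result is therefore

$$
\boxed{\;\Delta=\tfrac25\sigma u+(a_0+a_1f)\,u^2+\left(c_0+c_1f+c_2f^2+\tfrac25Q_2\right)u^3+o(u^3)\;} \tag{18}
$$

with

$$
\begin{aligned}
a_0&=\tfrac9{28}\beta+\tfrac2{75}\sigma^2\approx0.0739, & a_1&=\tfrac7{120}(3-10\sigma^2)\approx0.01885,\\
c_1&=\sigma\left(\tfrac{141}{1232}\beta+\tfrac2{15}a_1\right)\approx0.01361, & c_2&=\frac{\sigma(27643\sigma^2-7027)}{31680}\approx0.00608 .
\end{aligned} \tag{19}
$$

We do not determine $c_0$, which can depend on $\ln u$ and on the short-range interaction. It cancels when two orientations or trap shapes are compared at equal $N$ and $\bar\omega$. The softening is thus universal through third order. Equation (18) has several consequences.

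**The softening is quadratic.** The $\mathcal N_i$ are ordered like the $\omega_i$. To leading order, $\Delta$ is therefore largest for dipoles along the weakest trap axis and smallest along the stiffest, with

$$
\Delta_{\max}-\Delta_{\min}=3a_1(\mathcal N_{\max}-\mathcal N_{\min})\,u^2+O(u^3). \tag{20}
$$

This establishes the scaling conjectured in [4] and gives its coefficient for every trap. The coefficient is below $3a_1\approx0.0566$ and approaches this value in a flat pancake.

**The ellipsoidal ansatz is not exact at this order.** In that ansatz $\rho$ is a linear dilation of $w^{3/2}$, so $S/T\propto T^{1/2}$. The first-order change of $T$ is fixed by the virial theorem and agrees with (15). The ansatz of [4, 5] therefore gives $\sigma^2/15\approx0.01785$ in place of $a_1$.

**Correlations dominate the second-order term.** Without them, $a_0$ would be $0.0196$. The missing $0.0543\,u^2$ is about as large as the largest possible softening (20).

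**Correlations enter the softening at third order.** Consider a needle-shaped trap, $\omega_y\ll\omega_x=\omega_z$, with the dipoles at an angle $\vartheta$ to the long axis. Then $f=P_2(\cos\vartheta)$, where $P_\ell$ denotes a Legendre polynomial, and appendix C gives

$$
Q_2=\frac\sigma4\left(\frac{114801}{17600}\ln2-\frac{48611}{11000}\right)\sin^4\vartheta\approx0.01320\sin^4\vartheta . \tag{21}
$$

Hence

$$
\Delta(0)-\Delta(\pi/2)\approx0.0283\,u^2+0.0197\,u^3 .
$$

In Hartree–Fock theory the cubic coefficient would be $0.0047$.

The derivation of (7) holds for any traceless symmetric $\mathbb D$, with $e_2$ proportional to $\mathrm{tr}\,\mathbb D^2$. It therefore also covers the biaxial interaction of microwave-shielded molecules [3]. With $f=-3\sum_i\mathbb D_{ii}\mathcal N_i$, the same steps give

$$
\frac{\mathbb P_0}{\bar{\mathbb P}}=\tfrac45\sigma u\,\mathbb D+\left\{2a_1f\,\mathbb D+\tfrac{27}{14}\beta\,(\mathbb D^2)_0\right\}u^2+O(u^3). \tag{22}
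$$

### 3.3. Shape and tilt of the cloud

Let $\mathbb X_{ij}=\int r_ir_jn\,d^3r$. We also define $\Gamma=C_{\rm dd}\int n^2d^3r$ for the ideal gas, which equals $NE_F\sigma u$ at zero temperature.

Stationarity of $\sum_ar_{a,i}p_{a,j}$ gives $\omega_j^2\mathbb X_{ij}=\mathbb P_{ij}+W_{ij}$, where $W$ is the virial tensor (D.2) at $t=0$. Its exchange part is $-\Gamma\mathbb D/5$, which cancels $\mathbb P_0$. To first order,

$$
\omega_j^2\mathbb X_{ij}=\tfrac14(NE_F+\Gamma v_0)\delta_{ij}+\Gamma\left(\mathbb D_{ij}\mathcal N_j-[v\,\hat q_i\hat q_j]_\Omega\right). \tag{23}
$$

For $i\ne j$, equation (C.2) reduces this to

$$
\mathbb X_{ij}=\Gamma e_ie_j\frac{\mathcal N_i-\mathcal N_j}{\omega_i^2-\omega_j^2}.
$$

These elements describe the rotation of the cloud, which was neglected in [4] and found numerically in [5].

## 4. Comparison with the experiment

### 4.1. Aspect ratios after non-ballistic expansion

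At long times after release, $\mathbb X(t)/t^2$ tends to the final momentum tensor $\mathbb P^\infty$. If the DDI is switched off suddenly at release, then $\mathbb P^\infty=\mathbb P$, and section 3 applies directly.

If the DDI stays on, appendix D gives our second main result. To first order,

$$
\boxed{\;\mathbb P^\infty=\mathbb P+\Gamma\,\mathbb L,\qquad \mathbb L_{ij}=\left[\tfrac53v\,\hat q_i\hat q_j-\tfrac13\hat q_i(\mathbb D\hat{\mathbf q})_j-\tfrac13\hat q_j(\mathbb D\hat{\mathbf q})_i\right]_\Omega\;} \tag{24}
$$

while $\mathbb P_0=\Gamma\mathbb D/5$. In terms of $\mathcal N_{ij}=[\hat q_i^2\hat q_j^2]_\Omega$, the components are

$$
\mathbb L_{ii}=\tfrac53\sum_k\mathcal N_{ik}\mathbb D_{kk}-\tfrac23\mathcal N_i\mathbb D_{ii},\qquad
\mathbb L_{ij}=\tfrac13\left(10\mathcal N_{ij}-\mathcal N_i-\mathcal N_j\right)\mathbb D_{ij}\quad(i\neq j). \tag{25}
$$

By (C.2), all of these are determined by the three $\mathcal N_i$. As checks, $\mathbb L$ vanishes in a spherical trap, and $\frac12\Gamma\,\mathrm{tr}\,\mathbb L=\frac12\Gamma v_0$ equals the released interaction energy.

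Collisions are of second order in $u$, but their number per particle scales as $u^2N^{1/3}$. Equation (24) therefore applies in the collisionless regime, which is also the one considered in [4].

Both (24) and $\mathbb P_0=\Gamma\mathbb D/5$ hold at any temperature, with $\Gamma$ evaluated for the thermal ideal gas. Their derivations use only that the ideal distribution is a function of the single-particle energy.

The correction $\Gamma\mathbb L$ is of the same order as the deformation being measured. The relative error of a ballistic analysis thus does not vanish as $u\to0$.

### 4.2. Erbium data

We consider the three data sets of [4] for dipoles along $z$. The imaging axis lies in the $xy$ plane at $\alpha=28^\circ$ to the $y$ axis, and $t=12$ ms. Adding the initial size of the ideal cloud to (24), the aspect ratio is

$$
A_{\rm R}\simeq1+\tfrac25\sigma u\,\mathcal R+\frac1{2t^2}\left(\frac1{\omega_z^2}-\frac{\cos^2\alpha}{\omega_x^2}-\frac{\sin^2\alpha}{\omega_y^2}\right), \tag{26}
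$$

$$
\mathcal R=1+5\left(\mathbb L_{zz}-\mathbb L_{xx}\cos^2\alpha-\mathbb L_{yy}\sin^2\alpha\right).
$$

We have dropped terms of order $u^2$ and $u/\omega_it$. The latter are contained in the finite-time formula (D.4).

**Table 1.** Equation (18) through second order and equation (26), evaluated for $^{167}$Er with $m=7\mu_{\rm B}$. Rows marked [4] are taken from that reference.

| | Case 1 | Case 2 | Case 3 |
|---|---|---|---|
| $(\omega_x,\omega_y,\omega_z)/2\pi$ (Hz) | (579, 91, 611) | (428, 91, 459) | (408, 212, 349) |
| $N/10^4$ | 6.6 | 6.3 | 6.1 |
| $u$ | 0.1238 | 0.1114 | 0.1209 |
| $f$ | −0.48 | −0.46 | −0.10 |
| $\Delta$, variational [4] | 0.0258 | 0.0232 | 0.0253 |
| $\Delta$, (18) with $\beta=7/180$ | 0.0258 | 0.0232 | 0.0253 |
| $\Delta$, (18) with correlations | 0.0266 | 0.0239 | 0.0261 |
| $\mathcal R$ | 1.40 | 1.36 | 1.08 |
| $A_{\rm R}$, (26) with $\mathcal R=1$ | 1.023 | 1.021 | 1.025 |
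| $A_{\rm R}$, (26) | 1.033 | 1.029 | 1.027 |
| $A_{\rm R}$, scaling equations [4] | 1.0324 | 1.0282 | 1.0270 |
| $A_{\rm R}$, measured [4] | 1.0321(12) | 1.0292(15) | 1.0258(20) |

Without correlations, (18) reproduces the variational values to all digits quoted. Correlations raise $\Delta$ by about $8\times10^{-4}$, which these data do not resolve.

Equation (26) agrees with both the measurements and the scaling equations at the level of $10^{-3}$. In the two elongated traps the expansion amplifies the signal by almost 40%.

### 4.3. Bounds and a trap-independent sum rule

Let $\Delta^\infty$ be the apparent deformation, defined by (3) with $\mathbb P^\infty$ in place of $\mathbb P$. Since $\mathbb P_\parallel-\mathbb P_\perp=\frac32\mathrm{tr}(\mathbb D\mathbb P)$, to leading order

$$
\frac{\Delta^\infty}{\Delta}=1+\tfrac{15}2\mathrm{tr}(\mathbb D\mathbb L).
$$

With $\zeta=\mathbf e\cdot\hat{\mathbf q}$, we have $v=\zeta^2-\frac13$ and $\hat{\mathbf q}\cdot\mathbb D^2\hat{\mathbf q}=\frac13\zeta^2+\frac19$. Equation (24) then gives

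$$
\frac{\Delta^\infty}{\Delta}=\left[\tfrac{25}2\zeta^4-10\zeta^2+\tfrac{11}6\right]_\Omega=1+\left[\tfrac{10}{21}P_2(\zeta)+\tfrac{20}7P_4(\zeta)\right]_\Omega . \tag{27}
$$

The polynomial has its minimum at $\zeta^2=2/5$ and its maximum at $\zeta^2=1$. Hence, in every trap,

$$
-\frac16\le\frac{\Delta^\infty}{\Delta}\le\frac{13}3 . \tag{28}
$$

Both bounds are approached in a flat pancake, where $\hat{\mathbf q}$ is the normal. The apparent deformation can therefore vanish or change sign.

In a needle the ratio is $\frac{75}{16}\sin^4\vartheta-5\sin^2\vartheta+\frac{11}6$, which ranges from $1/2$ to $11/6$. This angular variation of $\Delta^\infty$ is of first order in $u$, so it masks the true softening (20) unless the DDI is switched off.

Nor does the expanded cloud in general point along the dipoles. By (25), the expansion multiplies $\mathbb P_{xy}$ by $1/6$ for a needle along $y$. It multiplies $\mathbb P_{xz}$ by $-2/3$ for a pancake normal to $z$.

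One combination of measurements is free of these effects. The correction in (27) contains only harmonics of degree 2 and 4 in $\mathbf e$, and the icosahedral group has no invariants of these degrees. Let $\mathbf e_1,\dots,\mathbf e_6$ be the fivefold axes of any regular icosahedron. Then

$$
\frac16\sum_{a=1}^6\Delta^\infty(\mathbf e_a)=\Delta+O(u^2). \tag{29}
$$

This holds for every trap shape and temperature. It requires the full tensor $\mathbb P^\infty$, and hence more than one imaging direction, but no knowledge of the trap anisotropy.

## 5. Conclusions

We have determined the momentum anisotropy of a large trapped dipolar Fermi gas for any trap shape and orientation, without a variational ansatz and with correlations included. The deformation is given in closed form through second order, and its dependence on the geometry through third order. The latter is explicit for needle-shaped traps and requires the single quantity $Q_2$ otherwise. We have also obtained the first-order non-ballistic expansion for tilted dipoles, with sharp bounds on its effect and a sum rule that removes it.

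The results are asymptotic expansions, and we have not bounded their remainders at finite $u$. The constant $c_0$ and the second-order expansion dynamics remain open. Molecular gases in which the DDI can be switched off at release [3] offer a direct way to test (18) and (22).

## Appendix A. Correlation energy

In this appendix $k_F$, $\epsilon_F$ and $u$ refer to the local density. The second-order energy is the sum of the FS relaxation energy and the Goldstone term [8, 16].

On the Fermi sphere, the Fock self-energy is $-\frac13u\epsilon_FP_2(\mathbf e\cdot\hat{\mathbf k})$ [9]. With the density of states $3n/2\epsilon_F$, relaxation lowers the energy density by $n\epsilon_Fu^2/60$. This contributes $7/180$ to $\beta$.

The Goldstone term is

$$
e_c=-\frac14\int\frac{d^3k_1d^3k_2d^3k_3}{(2\pi)^9}\,\frac{\{\tilde V(\mathbf q)-\tilde V(\mathbf q')\}^2}{\mathbf q\cdot\mathbf q'}\,n_1n_2(1-n_3)(1-n_4).
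$$

Here $\mathbf q=\mathbf k_3-\mathbf k_1$, $\mathbf q'=\mathbf k_3-\mathbf k_2$, $\mathbf k_4=\mathbf k_1+\mathbf k_2-\mathbf k_3$, and the $n_j$ are ideal occupation numbers.

The result is independent of $\mathbf e$, so we may average the integrand over $\mathbf e$. This replaces the numerator by $\frac4{15}C_{\rm dd}^2\sin^2\chi$, where $\chi$ is the angle between $\mathbf q$ and $\mathbf q'$. The contribution to $\beta$ is then $21J/640\pi^3$, where, with $k_F=1$,

$$
J=\int d^3k_1d^3k_2d^3k_3\,n_1n_2(1-n_3)(1-n_4)\left(\frac1{\mathbf q\cdot\mathbf q'}-\frac{\mathbf q\cdot\mathbf q'}{q^2q'^2}\right). \tag{A.1}
$$

We expand the Pauli factors and take principal values. The term with four occupation numbers is odd under $(\mathbf k_1,\mathbf k_2)\leftrightarrow(\mathbf k_3,\mathbf k_4)$ and vanishes.

**Two occupation numbers.** Put $\mathbf p=(\mathbf k_1-\mathbf k_2)/2$ and $\mathbf p'=(\mathbf k_3-\mathbf k_4)/2$. Then

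$$
\mathbf q\cdot\mathbf q'=p'^2-p^2=\tfrac12(q^2+q'^2)-2p^2,
$$

and the bracket in (A.1) becomes

$$
\frac1{p'^2-p^2}-\frac1{2q^2}-\frac1{2q'^2}+\frac{2p^2}{q^2q'^2}.
$$

Under a common spherical cutoff that tends to infinity, the $\mathbf p'$ integrals of the first three terms cancel. The last term gives $\pi^3p$, because $\int d^3p'/(q^2q'^2)=\pi^3/2p$. The mean distance between two points in the unit ball is $36/35$, so this part of $J$ equals $32\pi^5/35$.

**Three occupation numbers.** The terms with $n_3$ and with $n_4$ are equal, and together give $-2I+2L$. The first integral is that of the Huang–Yang formula [17],

$$
I=\int d^3k_1d^3k_2d^3k_3\,\frac{n_1n_2n_3}{\mathbf q\cdot\mathbf q'}=\frac{32\pi^3}{105}(11-2\ln2).
$$

The second factorises as $L=4\pi\int_0^1k^2g(k)^2dk$. Here $g$ is the magnitude of $\int d^3k_1\,n_1\,\mathbf q/q^2$ at $k_3=k$:

$$
g(k)=4\pi k\int_0^1z^2\sqrt{1-k^2+k^2z^2}\,dz=\pi\left\{\frac{1+k^2}{2k}-\frac{(1-k^2)^2}{4k^2}\Lambda\right\},\qquad\Lambda=\ln\frac{1+k}{1-k}.
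$$

On $(0,1)$, the integrals of $\Lambda/k$, $k\Lambda$, $k^3\Lambda$ and $k^5\Lambda$ are $\pi^2/4$, $1$, $2/3$ and $23/45$. Also

$$
\int_0^1\frac{\Lambda^2}{k^2}dk=\frac{2\pi^2}3,\qquad(2m+1)\int_0^1k^{2m}\Lambda^2dk=\frac{\pi^2}3+4\sum_{j=1}^m\int_0^1k^{2j-1}\Lambda\,dk .
$$

The three terms of $g^2$ therefore give

$$
\frac L{4\pi^3}=\frac7{15}-\left(\frac{\pi^2}{16}-\frac{13}{45}\right)+\left(\frac{11}{45}-\frac{23\pi^2}{1680}\right)=1-\frac{8\pi^2}{105}.
$$

Altogether $J=(8\pi^3/105)(4\pi^2+17+16\ln2)$, which yields (5).

## Appendix B. Density at second order

The moments $m_p=\langle w^p\rangle$ obey $m_{p+1}/m_p=(p+1)/(p+\frac52)$. Their values are:

| $p$ | $-\frac12$ | $\frac12$ | $\frac32$ | $\frac52$ | $\frac72$ | $1$ | $2$ | $3$ | $4$ |
|---|---|---|---|---|---|---|---|---|---|
| $m_p$ | $8$ | $2$ | $1$ | $\frac58$ | $\frac7{16}$ | $\frac{21}8\sigma$ | $\frac32\sigma$ | $\sigma$ | $\frac8{11}\sigma$ |

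Write $y=w+uy_1+u^2y_2$ and $\mu=1+u\mu_1+u^2\mu_2$. For $p>1$ the moving edge of the cloud gives no boundary term, and

$$
\langle y^p\rangle=m_p+up\langle w^{p-1}y_1\rangle+u^2p\left\{\langle w^{p-1}y_2\rangle+\tfrac{p-1}2\langle w^{p-2}y_1^2\rangle\right\}+o(u^2). \tag{B.1}
$$

Equation (12) gives

$$
y_1=\mu_1-Kw^{3/2},\qquad y_2=\mu_2-\tfrac32K(w^{1/2}y_1)+\beta w^2 .
$$

Number conservation at first order requires $\langle w^{1/2}y_1\rangle=0$, so $\mu_1=\frac34\sigma v_0$. This is (13), which we write as $y_1=v_0\psi-\phi$ with $\psi=\frac34\sigma-w^{3/2}$.

Since $K$ is self-adjoint and the $\phi_p$ have zero spherical averages,

$$
\begin{aligned}
\langle w^py_2\rangle&=\mu_2m_p-\tfrac32v_0^2\langle w^{p+1/2}\psi\rangle+\tfrac32\langle w^{1/2}\phi\phi_p\rangle+\beta m_{p+2},\\
\langle w^py_1^2\rangle&=v_0^2\langle w^p\psi^2\rangle+\langle w^p\phi^2\rangle .
\end{aligned} \tag{B.2}
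$$

The radial integrals needed are

$$
\langle w\psi\rangle=\tfrac{63}{32}\sigma^2-\tfrac58,\qquad\langle w^{3/2}\psi\rangle=-\tfrac14\sigma,\qquad\langle w^2\psi\rangle=-\gamma,\qquad\langle w^{5/2}\psi\rangle=-\tfrac{91}{352}\sigma,
$$

$$
\langle w^{-1/2}\psi^2\rangle=\tfrac9{16}\sigma^2+\tfrac58,\qquad\langle w^{1/2}\psi^2\rangle=\gamma,\qquad\langle w\psi^2\rangle=\tfrac{189}{128}\sigma^3-\tfrac{37}{176}\sigma .
$$

One further identity removes $\phi_{1/2}$. The operator $K$ commutes with dilations, so $\mathbf x\cdot\nabla\phi=3(\phi-\phi_{1/2})$. Multiply by $w^{1/2}\phi$ and integrate by parts, using $\nabla\cdot(\mathbf xw^{1/2})=4w^{1/2}-w^{-1/2}$. The result is

$$
\langle w^{1/2}\phi\phi_{1/2}\rangle=\tfrac53Q_1-\tfrac16\langle w^{-1/2}\phi^2\rangle .
$$

Number conservation at second order, which is (B.1) with $p=3/2$, now becomes

$$
2\mu_2+\tfrac52(\gamma v_0^2+Q_1)+\tfrac58\beta=0 .
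$$

Thus $\mu_2=-\frac54G$. Inserting this and (B.2) into (B.1) for $p=5/2$, $3$ and $7/2$ gives (15).

## Appendix C. Anisotropy functions

With $R_i=K_F/\omega_i$, the depolarisation factors have the classical representation

$$
\mathcal N_i=\frac{R_xR_yR_z}2\int_0^\infty\frac{d\tau}{(R_i^2+\tau)\sqrt{(R_x^2+\tau)(R_y^2+\tau)(R_z^2+\tau)}} .
$$

They are positive, sum to one and are ordered like the $\omega_i$.

**Fourth moments.** Let $\boldsymbol\xi$ be a standard Gaussian vector, with expectation $\mathrm E$. Put $Z=\boldsymbol\xi\cdot\Omega^2\boldsymbol\xi$ and $g_{ik}=\mathrm E(\xi_i^2\xi_k^2/Z)$. Integration by parts gives $\mathrm E(\xi_k^2F)=\mathrm E(F+\xi_k\partial_kF)$. Taking $F=\xi_i^2/Z$, we obtain

$$
\omega_i^2g_{ik}=(1+2\delta_{ik})\mathcal N_i-2\mathcal N_{ik}. \tag{C.1}
$$

The symmetry $g_{ik}=g_{ki}$ then yields

$$
\mathcal N_{ik}=\frac{\omega_i^2\mathcal N_k-\omega_k^2\mathcal N_i}{2(\omega_i^2-\omega_k^2)}\quad(i\ne k),\qquad\mathcal N_{ii}=\mathcal N_i-\sum_{k\ne i}\mathcal N_{ik}, \tag{C.2}
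$$

with equal frequencies treated as limits.

**Needle-shaped trap.** Here $\hat{\mathbf q}$ is transverse, so $K$ acts separately on each transverse slice. We have $v-v_0=\eta\cos2\varphi_q$ with $\eta=\frac12\sin^2\vartheta$, where azimuths are measured from the projection of $\mathbf e$.

The multiplier $\cos2\varphi_q$ corresponds to the operator $(\partial_1^2-\partial_2^2)\nabla^{-2}$. It maps a radial function $F$ to $(F-\bar F)\cos2\varphi$, where $\bar F$ is the mean of $F$ over the enclosed disc.

On a slice of squared radius $d=1-x_y^2$, put $w=d\,\tau$. Then

$$
\phi_p=\eta\,d^{\,p}\,h_p(\tau)\cos2\varphi,\qquad h_p=\tau^p-\frac{1-\tau^{p+1}}{(p+1)(1-\tau)} .
$$

With $\tau=z^2$, these functions are $h_{3/2}=\frac15\{3z^3-2z-2/(1+z)\}$ and $h_2=\frac13(2z^4-z^2-1)$. The integrals over $0<\tau<1$ are elementary:

$$
\begin{aligned}
I_a&=\int\tau^{1/2}h_{3/2}^2\,d\tau=\tfrac2{25}\left(\tfrac{352}{105}-4\ln2\right),\\
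I_b&=\int\tau h_{3/2}^2\,d\tau=\tfrac2{25}\left(8\ln2-\tfrac{26}5\right),\\
I_c&=\int\tau^{1/2}h_{3/2}h_2\,d\tau=\tfrac{43}{900}.
\end{aligned}
$$

The azimuthal integral and the normalisation give a factor $4/\pi$. The axial integrals are $\int d^{9/2}dx_y=63\pi/256$ and $\int d^5dx_y=512/693$. Hence

$$
Q_1=\tfrac{63}{64}\eta^2I_a,\qquad\langle w\phi^2\rangle=\tfrac{20}{11}\sigma\eta^2I_b,\qquad\langle w^{1/2}\phi\phi_2\rangle=\tfrac{20}{11}\sigma\eta^2I_c .
$$

Inserting these into (14) gives (21).

## Appendix D. Expansion to first order

Let $\mathbf F_a$ be the dipolar force on particle $a$, and let $W_{ij}$ be the expectation value of $\sum_ar_{a,i}F_{a,j}$. Terms containing $\mathbf F_a$ are already of first order, so they may be evaluated in the freely expanding ideal gas. Its Wigner function $\nu$ depends only on

$$
\sum_i\left\{b_i^2(k_i-A_ir_i)^2+\frac{\omega_i^2r_i^2}{b_i^2}\right\},\qquad b_i^2=1+\omega_i^2t^2,\qquad A_i=\frac{\omega_i^2t}{b_i^2}.
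$$

This state differs from a time-reversal-invariant one only by the phase $\exp(\frac{\mathrm i}2\sum_{a,i}A_ir_{a,i}^2)$. In symmetrised products with $\mathbf F_a$ we may therefore replace $p_i$ by $A_ir_i$. The Heisenberg equations become

$$
\dot{\mathbb P}_{ij}=A_iW_{ij}+A_jW_{ji},\qquad\ddot{\mathbb X}_{ij}=2\mathbb P_{ij}+W_{ij}+W_{ji}. \tag{D.1}
$$

The Fourier transform of $-r_i\partial_jV$ is $\partial_{q_i}(q_j\tilde V)$. Wick's theorem then gives

$$
W_{ij}=\frac12\int\frac{d^3q}{(2\pi)^3}\,\partial_{q_i}(q_j\tilde V)\,(H_{\rm D}-H_{\rm E}), \tag{D.2}
$$

with the direct and exchange weights

$$
H_{\rm D}=|\tilde n(\mathbf q,t)|^2,\qquad H_{\rm E}=\int\frac{d^3r\,d^3k}{(2\pi)^3}\,\nu(\mathbf r,\mathbf k)\,\nu(\mathbf r,\mathbf k+\mathbf q).
$$

For each weight, $C_{\rm dd}\int H\,d^3q/(2\pi)^3=\Gamma/b_xb_yb_z$.

Each weight is also a time-independent function of one variable,

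$$
Y=\sum_i(\alpha_i+\lambda_it^2)q_i^2 .
$$

For $H_{\rm D}$ we have $(\alpha_i,\lambda_i)=(\omega_i^{-2},1)$, and for $H_{\rm E}$ we have $(\alpha_i,\lambda_i)=(1,\omega_i^2)$. In both cases $A_i(\alpha_i+\lambda_it^2)=\lambda_it$.

After an integration by parts in (D.2), the contribution of a weight $H$ to $\dot{\mathbb P}_{ij}$ is a total time derivative:

$$
-t(\lambda_i+\lambda_j)\int\frac{d^3q}{(2\pi)^3}\tilde Vq_iq_jH'(Y)=-\frac{\lambda_i+\lambda_j}2\,\frac{d}{dt}\int\frac{d^3q}{(2\pi)^3}\frac{\tilde Vq_iq_j}{\sum_k\lambda_kq_k^2}\,H(Y).
$$

The last integral vanishes as $t\to\infty$, because its kernel is bounded and $b_xb_yb_z\to\infty$. At $t=0$, the weight $H_{\rm D}$ produces the average $[\,\cdot\,]_\Omega$, while $H_{\rm E}$ is isotropic. Thus

$$
\frac{\mathbb P^\infty_{ij}-\mathbb P_{ij}}{\Gamma}=[v\,\hat q_i\hat q_j]_\Omega-\frac{\omega_i^2+\omega_j^2}2\left[\frac{v\,\hat q_i\hat q_j}{\hat{\mathbf q}\cdot\Omega^2\hat{\mathbf q}}\right]. \tag{D.3}
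$$

The last average equals $\frac13\mathrm E\{(\boldsymbol\xi\cdot\mathbb D\boldsymbol\xi)\,\xi_i\xi_j/Z\}$. This is $\frac13\sum_k\mathbb D_{kk}g_{ik}$ for $i=j$, and $\frac23\mathbb D_{ij}g_{ij}$ for $i\ne j$. Substituting (C.1) and using $\mathrm{tr}\,\mathbb D=0$ gives (25), which is (24) in components.

Finally, integrating (D.1) with $\dot{\mathbb X}(0)=0$ gives the cloud at any finite time,

$$
\mathbb X_{ij}(t)=\mathbb X_{ij}(0)+t^2\mathbb P_{ij}+\int_0^tdt'\,(t-t')\left\{\frac{1+\omega_i^2tt'}{1+\omega_i^2t'^2}\,W_{ij}(t')+(i\leftrightarrow j)\right\}. \tag{D.4}
$$

Here $\mathbb X(0)$ is given by (23), and $\mathbb P$ is the tensor in the trap.
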